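# The sharp threshold for enhanced binding in the Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N\ge1$ particles in external wells of depth $\delta$, coupled with strength $\alpha$ to a scalar Bose field. When the field attracts the particles to each other, we prove that a ground state exists for all large $\alpha$. This removes the scaling parameter and the upper bound on the coupling in a theorem of Hiroshima and Sasaki. For short-range wells in dimension $d\ge3$ we locate the transition: the critical depth satisfies $\alpha^2\delta_c(\alpha)\to g_*$ with an explicit constant $g_*$, and there is no ground state below it. We also prove the strong-coupling formula for the effective mass conjectured by Myśliwy and Seiringer.

## 1. Introduction

### 1.1 The model

Let $d,N\ge1$. Let $\omega$ be an even measurable function on $\mathbb R^d$ with $0<\omega<\infty$ a.e., and put $\mathfrak h=\{h\in L^2(\mathbb R^d):h(-k)=\overline{h(k)}\}$. On the Fock space $\mathcal F$ over $L^2(\mathbb R^d)$, with vacuum $\Omega$, let
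$$H_f=d\Gamma(\omega),\qquad a(h)=\int\overline{h(k)}\,a(k)\,dk,\qquad \phi(h)=a(h)+a(h)^* .$$
Fix masses $m_j>0$ and form factors $v_1,\dots,v_N\in\mathfrak h$, not all zero, with $v_j/\sqrt\omega\in L^2$. For $x\in\mathbb R^{dN}$ put
$$v^x=\sum_je^{-ik\cdot x_j}v_j,\qquad v=\sum_jv_j,\qquad v_*=\sum_j|v_j| .$$
For $\alpha,\delta\ge0$, the Hamiltonian on $L^2(\mathbb R^{dN})\otimes\mathcal F$ is
$$H_{\alpha,\delta}=T+\delta V+H_f+\alpha\phi(v^x),\qquad T=\sum_j\frac{p_j^2}{2m_j},\quad V=\sum_jV_j(x_j),$$
where $p_j=-i\nabla_j$. Operator sums and inequalities are meant as quadratic forms.

The $V_j\in L^1_{\rm loc}(\mathbb R^d)$ are real. We always assume, with $\sigma=1$, that
$$\text{for every }\eta>0\text{ there is a real }\tilde V_j\in C_c^\infty\text{ with }\ |V_j-\tilde V_j|\le\eta(-\Delta+\sigma).\tag{1}$$
This holds if $V_j(-\Delta+1)^{-1}$ is compact, by [HS, Appendix] and operator monotonicity of the square root. If $d\ge3$ and $V_j\in L^{d/2}$, it holds even with $\sigma=0$, by Sobolev's inequality. We write $W=\sum_jV_j$, a function on $\mathbb R^d$.

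Two further conditions are assumed only where stated.

* **(IR)** $v_*/\omega\in L^2$.
* **(F)** $\omega(k)\ge c_0\min(|k|,1)$ for some $c_0>0$, and $|k|v_*/\omega^{3/2}\in L^2$.

The operator $H(\kappa)$ of [HS], with couplings $\alpha_j=\alpha c_j$, is $H_{\alpha,1}$ for $\omega=\kappa^2|k|$ and $v_j(k)=\kappa c_j\hat\lambda_j(-k)/\sqrt2$. In that model (F) is automatic, and (IR) is assumed in [HS].

The classical interaction energy of the particles is
$$U(x)=U_0-\|v^x/\sqrt\omega\|^2,\qquad U_0=\sup_x\|v^x/\sqrt\omega\|^2>0 .$$
It is translation invariant and uniformly continuous, and $\inf U=0$. Let $\operatorname{diam}x=\max_{i,j}|x_i-x_j|$, and put $U_r=\inf\{U(x):\operatorname{diam}x\ge r\}$ for $r>0$, with $\inf\emptyset=\infty$. We call the coupling

* **stable** if $U_r>0$ for some $r>0$;
* **attractive** if $U_r>0$ for every $r>0$.

For $N=1$ every coupling is attractive. If $\bar v_iv_j\ge0$ for all $i,j$, then
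$$U(x)=\sum_{i,j}\int\frac{\bar v_iv_j}{\omega}\bigl(1-\cos k\cdot(x_i-x_j)\bigr)\,dk .\tag{2}$$
Each term with $\bar v_iv_j\not\equiv0$ is at least $c\min(1,|x_i-x_j|^2)$. Such a coupling is therefore attractive whenever the graph of overlapping pairs is connected. In particular, identical form factors give an attractive coupling.

For an attractive coupling $U(0)=0$, so $v\ne0$. Under (F) we then define the positive definite matrix $M$ and the kinetic energy $T_M$ by
$$M=2\int k\otimes k\,\frac{|v(k)|^2}{\omega(k)^3}\,dk,\qquad T_M(p)=\tfrac12\,p\cdot M^{-1}p .$$

The binding energy is
$$\mathcal B_\alpha(\delta)=\inf\operatorname{spec}H_{\alpha,0}-\inf\operatorname{spec}H_{\alpha,\delta}.$$
Finally, $\mathcal E_\alpha(P)$ denotes the lowest energy of $H_{\alpha,0}$ at total momentum $P$, minus $\inf\operatorname{spec}H_{\alpha,0}$.

### 1.2 Previous results

*Hiroshima and Sasaki* [HS] treat $N\ge2$. They assume that an effective $N$-body Schrödinger operator has a discrete ground state for $|\alpha_j|>\alpha_c$. For sufficiently large $\kappa$, they obtain a ground state of $H(\kappa)$ in a window $\alpha_c<|\alpha_j|<\alpha_c(\kappa)$. A relativistic version is in [HS2].

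*Betz, Schmidt and Sellke* [BSS] prove enhanced binding for $N=1$ at all large couplings, using the Gaussian correlation inequality. They need the well and the induced pair potential on path space to be radial and monotone. For $\omega=|k|$ this requires a carefully chosen cutoff. They show that a coefficient of order $\delta^{-2}$ in front of the pair potential suffices; that coefficient is our $\alpha^2$.

*Myśliwy and Seiringer* [MS] study $N=1$ with $\inf\omega>0$ and regular radial data. In our normalization, they prove $m_{\rm eff}\ge c\,\alpha^{1/2}$ for subadditive $\omega$. If $\omega\ge c|k|$, they prove $\alpha^2\mathcal E_\alpha(P)/T_M(P)\to1$ for $\alpha\ll|P|\ll\alpha^2$. They conjecture that $m_{\rm eff}/\alpha^2\to M$ for all their models, and that the restriction $|P|\gg\alpha$ can be dropped.

Related bounds on mean square displacements are in [BSS2]. For the Fröhlich polaron, which is not in our class, the mass formula was proved in [BrS, Po, Br]. For the Pauli–Fierz model in the dipole approximation, a no-binding regime was found in [HSS].

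### 1.3 New results

**Theorem 1 (all large couplings).** Assume (IR) and one of the following.

* (a) The coupling is attractive, and $W<0$ on a set of positive measure.
* (b) The coupling is stable, all $V_j\le0$, and $W\not\equiv0$.

Then there is $C$ such that $H_{\alpha,\delta}$ has a ground state whenever $0<\delta\le1$ and $\alpha^2\delta\ge C$.

**Theorem 2 (independent couplings).** Assume (IR) and $|k|v_*/\sqrt\omega\in L^2$. Assume that $\bar v_iv_j\ge0$ and $\bar v_iv_j\not\equiv0$ for all $i,j$, and that $W<0$ on a set of positive measure. Then there is $\alpha_0$ such that
$$T+V+H_f+\sum_j\alpha_j\,\phi(e^{-ik\cdot x_j}v_j)$$
has a ground state whenever $\min_j\alpha_j\ge\alpha_0$.

**Theorem 3 (sharp threshold).** In the setting of Theorem 1, assume also (F), $d\ge3$ and $V_j\in L^{d/2}$. Put $\delta_c(\alpha)=\sup\{\delta\ge0:\mathcal B_\alpha(\delta)=0\}$.

1. For every $\alpha$, we have $\delta_c(\alpha)\ge c/(1+\alpha^2)$, and there is no ground state for $0\le\delta<\delta_c(\alpha)$.
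2. For large $\alpha$, we have $\delta_c(\alpha)\le C/\alpha^2$, and there is a ground state for $\delta_c(\alpha)<\delta\le1$.
3. In case (a),
$$\lim_{\alpha\to\infty}\alpha^2\delta_c(\alpha)=g_*:=\sup\{g\ge0:\ T_M(p)+gW\ge0\text{ on }L^2(\mathbb R^d)\}\in(0,\infty).$$

Consequently, in case (a), for each $\varepsilon\in(0,1)$ and all sufficiently small $\delta>0$:

* there is no ground state for any $\alpha$ with $\alpha^2\le(1-\varepsilon)g_*/\delta$;
* there is a ground state for every $\alpha$ with $\alpha^2\ge(1+\varepsilon)g_*/\delta$.

**Theorem 4 (binding energy and effective mass).** Assume (F) and an attractive coupling. Condition (IR) is not needed.

1. For every $g\ge0$,
$$\lim_{\alpha\to\infty}\alpha^2\mathcal B_\alpha(g/\alpha^2)=-\inf\operatorname{spec}\,(T_M(p)+gW).$$
2. For every $\eta\in(0,1)$, all large $\alpha$ and all $P\in\mathbb R^d$,
$$\min\Bigl\{(1-\eta)\frac{T_M(P)}{\alpha^2},\ \frac{c_0}2\Bigr\}\le\mathcal E_\alpha(P)\le(1+\eta)\frac{T_M(P)}{\alpha^2}.$$
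If $\omega\ge c_0|k|$, then $c_0/2$ can be replaced by $c_\eta\alpha^2$ for some $c_\eta>0$.

**Comparison.** Theorems 1 and 2 apply to $H(\kappa)$ for every $\kappa>0$, with no upper bound on the couplings and no smoothness of the cutoffs. Their hypotheses replace the spectral assumption (V1) of [HS]. Those of Theorem 1 hold in the case where [HS, §3.2] verifies (V1). We make no claim about couplings that are not stable, or about the point $\delta=\delta_c(\alpha)$.

For $N=1$, Theorem 1 removes the symmetry, monotonicity and sign conditions of [BSS]. It also improves $\delta^{-2}$ to $\delta^{-1}$. Theorem 3 shows that this order is optimal and identifies the constant. To my knowledge the threshold was not known for any $N$.

The regular models of [MS] satisfy (F), and a unitary transformation replaces their form factor by its modulus. So Theorem 4(2) proves both conjectures of [MS] quoted above.

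**Example.** Take $d=3$, $\omega=|k|$, $v_j=\hat\rho/\sqrt{2\omega}$ with $\hat\rho$ radial and (IR) satisfied, and $V_j=-1_{\{|x|\le1\}}$. Then
$$g_*=\frac{3\pi^2}{8N^3\int|\hat\rho(k)|^2|k|^{-2}\,dk}.$$

**Method.** Localizing the particle position costs the kinetic energy of the bare mass. We localize instead the centre of the field cloud, which costs only $O(\alpha^{-2})$. This is the classical collective-coordinate idea of polaron theory; compare [BrS, Br]. The matching lower bound comes from a Cauchy–Schwarz inequality for the probability current, similar in spirit to the bound on the diffusion constant in [BeS]. We also use averaging over translations from [GLL], comparison with $\mathcal E_\alpha(p)+V$ from [LS], and the vacuum-overlap argument of [Sp].

## 2. Preliminaries

Constants $c,C>0$ never depend on $\alpha$ or $\delta$. Let $\mathcal Q$ be the form domain of $T+H_f$, which is also the form domain of $H_{\alpha,\delta}$. Put
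$$K=H_{\alpha,0}+\alpha^2U_0,\qquad E=\inf\operatorname{spec}K,\qquad q(\Psi)=\langle\Psi,(K-E)\Psi\rangle\ge0 .$$
Completing the square gives a sum of three nonnegative terms:
$$K=T+\int\omega(k)\,b(k)^*b(k)\,dk+\alpha^2U,\qquad b(k)=a(k)+\alpha\frac{v^x(k)}{\omega(k)}.\tag{3}$$

Vacuum trial states give $0\le E\le\alpha^2U_0$. For a better bound, take a particle state supported within distance $\ell$ of a configuration $y$. Take the field in the coherent state with $a(k)=-\alpha1_{\{\omega>s\}}v^y/\omega$, and let $s\downarrow0$. Then
$$E\le C\ell^{-2}+\alpha^2\sup_{|x-y|\le\ell}\bigl(\|(v^x-v^y)/\sqrt\omega\|^2+U(x)\bigr).\tag{4}$$
Choosing $U(y)$ and $\ell$ small, we get
$$E=o(\alpha^2)\qquad(\alpha\to\infty).\tag{5}$$

The function $\mathcal B_\alpha$ is convex and vanishes at $0$. It is nonnegative: translate a trial state with compact support in $x$ to infinity, and use (1).

**Total momentum.** The operator $K$ commutes with $\mathsf P=\sum_jp_j+d\Gamma(k)$. The unitary $e^{ix_j\cdot(\mathsf P-p_j)}$ carries the pair $(x_j,\mathsf P)$ to $(x_j,p_j)$. Hence inequalities on $L^2(\mathbb R^d)$ between functions of position and of momentum also hold for $(x_j,\mathsf P)$.

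For $j=1$, this unitary decomposes $K$ into fibres $K(P)$ such that $K(P)-P^2/2m_1$ is affine in $P$. So $\mathcal E_\alpha(P)-P^2/2m_1$ is concave, and $\mathcal E_\alpha$ is continuous. We have $K-E\ge\mathcal E_\alpha(\mathsf P)$. For any $\lambda>\mathcal E_\alpha(P)$ there are normalized $\Psi\in\mathcal Q$ with $q(\Psi)<\lambda$ and with total momentum in an arbitrarily small ball about $P$.

**Gaussian calculus.** Identify $\mathcal F$ with $L^2(Q)$ for a probability space $Q$, so that $\Omega=1$ and the $\phi(h)$, $h\in\mathfrak h$, are real Gaussian variables. Then $a(k)$ is the Malliavin derivative; see [Nu, Ch. 1]. The gradient
$$D\Psi=\Bigl(\bigl((2m_j)^{-1/2}\nabla_j\Psi\bigr)_{j},\ \sqrt{\omega}\,a(\cdot)\Psi\Bigr)$$
is closed on $\mathcal Q$. It takes values in the complexification of the real Hilbert space $\mathbb R^{dN}\oplus\mathfrak h$, and it is real on real functions. It obeys the chain rule, and $D\phi(h)=(0,\sqrt\omega h)$. Integrating over $\mathbb R^{dN}\times Q$,
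$$q(\Psi)=\int|D\Psi|^2+\int\bigl(\alpha\phi(v^x)+\alpha^2U_0-E\bigr)|\Psi|^2 .$$

Write $\mathcal Q_{\rm loc}$ for the functions that lie in $\mathcal Q$ locally in $x$. Bounded elements of $\mathcal Q_{\rm loc}$ with bounded gradient multiply $\mathcal Q$ into itself, and the product rule holds. For real $\vartheta\in\mathcal Q_{\rm loc}$ with bounded gradient, this gives the IMS formula
$$q(\Psi\sin\vartheta)+q(\Psi\cos\vartheta)=q(\Psi)+\int|D\vartheta|^2|\Psi|^2.\tag{6}$$
Approximating $|\Psi|$ by $\sqrt{|\Psi|^2+s^2}-s$ shows that $|\Psi|\in\mathcal Q$ for $\Psi\in\mathcal Q$, with
$$D|\Psi|=1_{\{\Psi\ne0\}}\operatorname{Re}\bigl(\bar\Psi D\Psi/|\Psi|\bigr).\tag{7}$$
By the Beurling–Deny criterion, $e^{-tH_{\alpha,\delta}}$ therefore preserves positivity.

## 3. Binding implies a ground state

Criteria of this kind are known [GLL, Pa, HM]. We give a short proof under our hypotheses, based on [Sp].

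**Lemma 5.** Assume (IR) and $\mathcal B:=\mathcal B_\alpha(\delta)>0$. Assume also that, for some $r>0$,
$$\alpha^2U_r+\inf\operatorname{spec}(T+\delta V)\ge E.\tag{8}$$
Then $H_{\alpha,\delta}$ has a ground state. For a stable coupling, (8) holds for all large $\alpha$, uniformly in $\delta\in[0,1]$.

*Proof.* The last statement follows from (5). Put $H=K+\delta V-E+\mathcal B$, so that $\inf\operatorname{spec}H=0$.

*Step 1: localization.* For $R\ge r$, choose a Lipschitz partition $j_1^2+j_2^2+j_3^2=1$ of $\mathbb R^{dN}$ with gradients $O(1/R)$, such that:

* $\operatorname{diam}x\ge R$ on $\operatorname{supp}j_1$;
* $\operatorname{diam}x\le2R$ and $|x_1|\ge3R$ on $\operatorname{supp}j_2$;
* $j_3$ has compact support.

By (3) and (8), $j_1Hj_1\ge\mathcal Bj_1^2$. On $\operatorname{supp}j_2$ all $|x_i|\ge R$. So (1) and $T\le K$ give $j_2Hj_2\ge\frac12\mathcal Bj_2^2$ for large $R$. For large $R$, the IMS formula now yields
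$$H\ge\tfrac14\mathcal B-\tfrac12\mathcal B\,j_3^2.\tag{9}$$

*Step 2: a minimizing family.* Let $\Xi=f\otimes\Omega$ with $f\in L^2(\mathbb R^{dN})$ strictly positive, and put $\Psi_t=e^{-tH}\Xi/\|e^{-tH}\Xi\|$. The vectors $\Psi$ with $|\Psi|\le n\,\Xi$ for some $n$ are dense. They satisfy $\|e^{-tH}\Psi\|\le n\|e^{-tH}\Xi\|$. Hence $0$ lies in the support of the spectral measure of $\Xi$, and $\langle\Psi_t,H\Psi_t\rangle\to0$. By (9), $\liminf\|j_3\Psi_t\|^2\ge\frac12$.

*Step 3: vacuum overlap.* Suppose first that $V_j\in C_c^\infty$. Let $(y_s)_{s\in\mathbb R}$ be two-sided Brownian motion with generator $-T$ and $y_0=x$. The Feynman–Kac formula (Trotter's formula and Gaussian integration; see [Sp], [HL, Ch. 2]) states that
$$\|j_3e^{-tH_{\alpha,\delta}}\Xi\|^2=\int j_3(x)^2\,\mathbb E_x\Bigl[f(y_{-t})f(y_t)\,e^{-\delta\int_{-t}^tV(y_s)ds}\,e^{\mathcal A([-t,t])}\Bigr]dx,$$
where
$$\mathcal A(I)=\frac{\alpha^2}2\int_I\int_I\langle v^{y_s},e^{-|s-s'|\omega}v^{y_{s'}}\rangle\,ds\,ds'\in\mathbb R .$$
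Inserting the vacuum projection $P_\Omega$ after $j_3$ replaces $\mathcal A([-t,t])$ by $\mathcal A([-t,0])+\mathcal A([0,t])$. These two quantities differ by at most $\alpha^2\|v_*/\omega\|^2$. Thus
$$\|j_3P_\Omega\Psi_t\|^2\ge e^{-\alpha^2\|v_*/\omega\|^2}\|j_3\Psi_t\|^2 .$$
This inequality extends to all potentials satisfying (1), by norm resolvent convergence.

*Step 4: the limit.* Along a sequence $t\to\infty$, $\Psi_t$ converges weakly in $\mathcal Q$ to some $\Psi$. By Rellich's theorem, $j_3P_\Omega$ is compact from $\mathcal Q$ to $L^2$. Steps 2 and 3 therefore give $\Psi\ne0$. Weak lower semicontinuity gives $\langle\Psi,H\Psi\rangle=0$. ∎

## 4. Upper bounds

In this section $\alpha\ge1$.

### 4.1 The field is close to its classical value

Let $\Lambda_L=\{k:|k|\le L,\ L^{-1}\le\omega(k)\le L\}$. Fix $h\in\mathfrak h^n$ vanishing outside some $\Lambda_L$. For $z\in\mathbb R^d$ put $h^z=e^{-ik\cdot z}h$. Define the $\mathbb R^n$-valued smeared field and its classical value by
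$$F(z)=-\frac{\phi(h^z)}{2\alpha},\qquad\Phi_x(z)=\langle h^z,v^x/\omega\rangle .$$
Since $h$ has bounded support, $F$ has a version that is smooth in $z$. All derivatives of $\Phi_x(z)$ in $x$ and $z$ are bounded.

Let $\tilde U(x)=\inf_y(U(y)+|x-y|)$. This function is Lipschitz, and $0\le\tilde U\le U$. Put
$$S=\tilde U(x)+\sum_{|\beta|\le d}\int e^{-|z-x_1|}\,\bigl|\partial_z^\beta(F-\Phi_x)(z)\bigr|^2dz .$$
This integral and the similar ones below are Bochner integrals in $\mathcal Q$, locally in $x$. So $D$ may be taken under the integral sign. We claim that
$$|DS|\le C_0(1+S),\qquad\alpha^2S\le C_0(K+1).\tag{10}$$

For the first bound, note that $\nabla_x$ falls only on $\tilde U$, on the weight and on $\Phi_x$. Also $|D\,\partial^\beta F(z)|\le C/\alpha$. Now use Cauchy–Schwarz.

For the second bound, each component of $\partial^\beta_z(F-\Phi_x)(z)$ has the form $-(b(g)+b(g)^*)/2\alpha$. Here $b(g)=\int\bar g\,b(k)\,dk$, and $\|g\|$ and $\|g/\sqrt\omega\|$ are finite and independent of $z$. For fixed $x$ and a field vector $\psi$,
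$$\|(b(g)+b(g)^*)\psi\|^2\le4\|g/\sqrt\omega\|^2\int\omega\|b(k)\psi\|^2dk+2\|g\|^2\|\psi\|^2 .$$
Integrating in $z$ and $x$, and using (3), proves (10).

Sobolev embedding and the uniform continuity of $U$ give the following. For all $r,\eta>0$ there is $\varepsilon>0$, independent of $\alpha$, such that
$$S<\varepsilon\quad\Longrightarrow\quad U(x)\le\eta\ \text{ and }\sup_{|z-x_1|\le r}|F(z)-\Phi_x(z)|\le\eta.\tag{11}$$

The next lemma is an Agmon-type estimate.

**Lemma 6.** Let $0\le S\in\mathcal Q_{\rm loc}$ satisfy $|DS|\le C_0(1+S)$ and $GS\le C_0(K+1)$, where $G>0$ is a number. Let $0<\varepsilon\le1$, and suppose $G\varepsilon\ge4C_0(E+1)$. Then every normalized $\Psi\in\mathcal Q$ satisfies
$$\|1_{\{S\ge\varepsilon\}}\Psi\|^2\le2e^{-c\sqrt G}+Cq(\Psi)/G,$$
where $c$ and $C$ depend only on $C_0$ and $\varepsilon$.

*Proof.* Put $\gamma=G\varepsilon/4C_0$. If $\Psi'\in\mathcal Q$ vanishes on $\{S<\varepsilon/2\}$, then
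$$q(\Psi')\ge(2\gamma-E-1)\|\Psi'\|^2\ge\gamma\|\Psi'\|^2 .$$
Let $\mu(s)=\|1_{\{S\ge s\}}\Psi\|^2$, and let $\varepsilon/2\le s<s+\ell\le\varepsilon$. Take a smooth function that rises from $0$ to $\pi/2$ on $[s,s+\ell]$ with slope at most $2/\ell$. Apply (6) to its composition with $S$. This gives
$$\gamma\,\mu(s+\ell)\le q(\Psi)+16C_0^2\ell^{-2}\mu(s).$$
For $\ell^2=32C_0^2/\gamma$ this reads $\mu(s+\ell)\le\frac12\mu(s)+q(\Psi)/\gamma$. Iterate it $\lfloor\varepsilon/2\ell\rfloor$ times, starting from $\mu(\varepsilon/2)\le1$. ∎

By (5) and (10), the lemma applies with $G=\alpha^2$ for each fixed $\varepsilon$ and all large $\alpha$.

### 4.2 The centre of the cloud

Let $M_L$ be defined like $M$, with the integral restricted to $\Lambda_L$. If $v\neq0$, then $M_L$ is positive definite for large $L$.

**Lemma 7.** Let the coupling be stable. There are $h$, $\varepsilon$, $R$, $C$ and a quadratic form $\tau\ge0$ on $\mathbb R^d$, all independent of $\alpha$, with the following property. For each $\alpha\ge1$ there is an $\mathbb R^d$-valued function $X$, with components in $\mathcal Q_{\rm loc}$, such that:

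* $|DX|\le C$;
* $X-x_1$ is bounded and commutes with $\mathsf P$;
* on $\{S<\varepsilon\}$, for all $j$ and all $\xi\in\mathbb R^d$,
$$|X-x_j|\le R,\qquad|D(\xi\cdot X)|^2\le\alpha^{-2}\tau(\xi).\tag{12}$$

If the coupling is attractive, then for any $\eta>0$ and any $L$ with $M_L>0$ one can take $R=\eta$ and $\tau(\xi)=\frac{1+\eta}2\,\xi\cdot M_L^{-1}\xi$.

*Proof.* We will choose three objects: a function $0\le\chi\in C_c^\infty(\mathbb R^d)$, a smooth function $w\ge0$ on $\mathbb R^n$ that is bounded with all its derivatives, and a number $i_0>0$. For continuous $Y:\mathbb R^d\to\mathbb R^n$ put
$$I[Y]=\int\chi(z)w(Y(z))\,dz,\qquad J[Y]=\int z\,\chi(z)w(Y(z))\,dz .$$
Take a smooth $\theta\ge i_0/2$ with $\theta(s)=s$ for $s\ge i_0$, and define
$$X=x_1+\frac{J[Y]}{\theta(I[Y])},\qquad Y=F(x_1+\cdot).$$
After the substitution $z\to z-x_1$, the $x$-derivatives fall only on $\chi(z-x_1)$ and on the factor $z-x_1$. So $I$, $J$ and their gradients are bounded uniformly in $\alpha\ge1$. Moreover $F(x_1+z)$ commutes with $\mathsf P$. This proves the first two properties.

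Call a point of $\mathbb R^{dN}\times Q$ *good* if $I[Y]\ge i_0$ and $w(Y)\nabla\chi\equiv0$. At a good point, $\nabla_{x_1}I=0$ and $\nabla_{x_1}J=-I\cdot\mathrm{Id}$. Hence $\nabla_xX=0$ there. The remaining field component of $DX$ is $-e^{-ik\cdot x_1}\Theta[Y]/2\alpha$, where
$$\Theta[Y]=\frac1{I[Y]}\int\Bigl(z-\frac{J[Y]}{I[Y]}\Bigr)\chi(z)\,\bigl((\nabla w)(Y(z))\cdot\sqrt\omega\,h^z\bigr)\,dz\in\mathfrak h^d .$$
So at good points
$$|D(\xi\cdot X)|^2=\frac{\|\xi\cdot\Theta[Y]\|^2}{4\alpha^2}\le\frac{C|\xi|^2}{\alpha^2},\tag{13}$$
and $X-x_1$ lies in the convex hull of $\operatorname{supp}\chi$.

*The stable case.* Take $n=N$ and $h_j=1_{\Lambda_L}v_j$. If $L$ is large and $U(x)$ is small, then $\operatorname{diam}x$ is bounded by a constant, and
$$\sum_j(\Phi_x(x_j))_j=\|1_{\Lambda_L}v^x/\sqrt\omega\|^2\ge U_0/2 .$$
Thus $|\Phi_x(x_j)|\ge4\gamma$ for some $j$, where $\gamma=U_0/8N$. Since $\Phi_x$ is uniformly Lipschitz, $|\Phi_x|\ge3\gamma$ on a ball $B$ of fixed radius about $x_j$.

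By the Riemann–Lebesgue lemma there is a fixed $r$ such that $|\Phi_x(z)|\le\gamma/2$ for $|z-x_1|\ge r$. In particular $B\subset\{|z-x_1|<r\}$. Choose:

* $\chi=1$ on $\{|z|\le r\}$;
* $w(y)=0$ for $|y|\le\gamma$, and $w(y)=1$ for $|y|\ge2\gamma$;
* $i_0=|B|$.

By (11), every point of $\{S<\varepsilon\}$ is good when $\varepsilon$ is small. Then (13) gives (12).

*The attractive case.* Take $n=d$ and $h=2i\,1_{\Lambda_L}M_L^{-1}k\,v/\omega^2\in\mathfrak h^d$. Then
$$\|\sqrt\omega\,\xi\cdot h\|^2=2\,\xi\cdot M_L^{-1}\xi,\tag{14}$$
and
$$\Phi(z):=\Phi_0(z)=2M_L^{-1}\int_{\Lambda_L}k\sin(k\cdot z)\frac{|v|^2}{\omega^3}\,dk=z+O(|z|^3).$$
Choose $r\le\eta/2$ such that $|\Phi(z)|\ge|z|/2$ for $|z|\le r$. Let $\chi$ be even, supported in $\{|z|\le r\}$, and equal to $1$ on $\{|z|\le r/2\}$. Let $w=w_1(\cdot/\ell)$ with $\ell<r/4$, where $w_1\ge0$ is smooth, even, supported in the unit ball, and has integral $1$.

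Since $\Phi$ is odd, $J[\Phi]=0$. Substitute $z=\ell\zeta$ in $I[\Phi]$ and $\Theta[\Phi]$. The integrands vanish for $|\zeta|>2$. As $\ell\to0$, dominated convergence and integration by parts give
$$\ell^{-d}I[\Phi]\to1,\qquad\Theta[\Phi]\to\int\zeta\,\bigl(\nabla w_1(\zeta)\cdot\sqrt\omega\,h\bigr)\,d\zeta=-\sqrt\omega\,h .$$
By (14), we can fix $\ell$ so that $I[\Phi]>0$ and $\|\xi\cdot\Theta[\Phi]\|^2\le(2+\eta)\,\xi\cdot M_L^{-1}\xi$ for all $\xi$. Put $i_0=I[\Phi]/2$.

The maps $I,J,\Theta$ are continuous at $\Phi$ for the supremum norm on $\{|z|\le r\}$. Also $|\Phi|\ge r/4>\ell$ on $\operatorname{supp}\nabla\chi$. So if $Y$ is close enough to $\Phi$ in this norm, the point is good and $\|\xi\cdot\Theta[Y]\|^2\le4\tau(\xi)$.

Finally,
$$|\Phi_x(x_1+z)-\Phi(z)|\le C\operatorname{diam}x.\tag{15}$$
By (11) and attractivity, a small $\varepsilon$ makes both $\operatorname{diam}x$ and $\sup_{|z|\le r}|Y-\Phi|$ as small as we wish on $\{S<\varepsilon\}$. This proves (12). ∎

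### 4.3 Trial states

**Proposition 8.** Let $R$ and $\tau$ be as in Lemma 7. Let $f\in C_c^\infty(\mathbb R^d)$ be real with $\|f\|=1$, and put $u_j(y)=\int f(z)^2V_j(z+y)\,dz$. For large $\alpha$ and all $\delta\in[0,1]$,
$$-\mathcal B_\alpha(\delta)\le\alpha^{-2}\int\tau(\nabla f)+\delta\sum_j\sup_{|y|\le R}u_j(y)+C_fe^{-c\alpha}.\tag{16}$$
If $\mathcal E_\alpha(0)=0$, then also, for all $P$,
$$\mathcal E_\alpha(P)\le\alpha^{-2}\tau(P)+Ce^{-c\alpha}|P|^2.\tag{17}$$

*Proof.* The functions $u_j$ are continuous, and they are bounded by (1). For normalized $\Psi\in\mathcal Q$ and $y\in\mathbb R^d$, put $\Psi_y=f(X-y)\Psi$. Translation invariance of $K$ gives
$$-\mathcal B_\alpha(\delta)\|\Psi_y\|^2\le q(\Psi_y)+\delta\sum_j\langle\Psi_y,V_j(x_j-y)\Psi_y\rangle .$$
Integrate over $y$, using $\int f^2=1$ and $\int f\nabla f=0$. The result is
$$-\mathcal B_\alpha(\delta)\le q(\Psi)+\int|\Psi|^2\Bigl(\int|\nabla f(z)\cdot DX|^2dz+\delta\sum_ju_j(x_j-X)\Bigr).$$
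Use (12) on $\{S<\varepsilon\}$, and $|DX|\le C$ elsewhere. Then
$$-\mathcal B_\alpha(\delta)\le q(\Psi)+\alpha^{-2}\int\tau(\nabla f)+\delta\sum_j\sup_{|y|\le R}u_j(y)+C_f\|1_{\{S\ge\varepsilon\}}\Psi\|^2.\tag{18}$$
Apply Lemma 6 and let $q(\Psi)\to0$. This proves (16).

For (17), take $\Psi$ with total momentum in $\{|P'|\le s\}$ and with $q(\Psi)$ arbitrarily small. Complex conjugation commutes with $K$ and reverses $\mathsf P$. Passing to the real or imaginary part, we may therefore take $\Psi$ real. Then $e^{iP\cdot X}\Psi$ has total momentum within $s$ of $P$, and
$$q(e^{iP\cdot X}\Psi)=q(\Psi)+\int|D(P\cdot X)|^2|\Psi|^2 .$$
Estimate the last term as before. Then let $q(\Psi)\to0$ and $s\to0$, using the continuity of $\mathcal E_\alpha$. ∎

## 5. Lower bounds

Throughout this section we assume (F). Put $m=\sum_jm_j$.

### 5.1 The energy–momentum relation

**Lemma 9 (current inequality).** Let $\Psi\in\mathcal Q$ be normalized and lie in the form domain of $d\Gamma(|k|^2/\omega)$. For $u\in\mathbb R^d$ put
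$$\mathcal N_u(\Psi)=\int\frac{(u\cdot k)^2}{\omega(k)}\|a(k)\Psi\|^2dk .$$
Then
$$\langle\Psi,u\cdot\mathsf P\,\Psi\rangle^2\le q(\Psi)\,\bigl(2m|u|^2+4\mathcal N_u(\Psi)\bigr).$$

*Proof.* Let $s=\bar\Psi/|\Psi|$ where $\Psi\ne0$, and $s=1$ elsewhere. Write $sD\Psi=A+iJ$, with $A$ and $J$ taking values in $\mathbb R^{dN}\oplus\mathfrak h$. By (7),
$$q(\Psi)\ge q(|\Psi|)+\|J\|^2\ge\|J\|^2 .$$

Denote the particle components of $J$ by $J_j$, and the field components of $A,J$ by $A_f,J_f$. Then
$$\langle\Psi,u\cdot p_j\Psi\rangle=\sqrt{2m_j}\int|\Psi|\,u\cdot J_j .$$
The function $\nu=(u\cdot k)/\omega$ is odd in $k$, while $|A_f(k)|^2$ and $|J_f(k)|^2$ are even. Hence
$$\langle\Psi,d\Gamma(u\cdot k)\Psi\rangle=\langle A_f+iJ_f,\nu(A_f+iJ_f)\rangle=2\operatorname{Re}\langle\nu A_f,iJ_f\rangle .$$
Since $\nu^2$ is even, $\|\nu A_f\|^2+\|\nu J_f\|^2=\mathcal N_u(\Psi)<\infty$. Add the particle and field contributions and apply Cauchy–Schwarz. ∎

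**Proposition 10.** For all $\alpha\ge0$ and all $P$,
$$\mathcal E_\alpha(P)\ge c\min\bigl\{|P|^2/(1+\alpha^2),\,1\bigr\}.\tag{19}$$
If the coupling is attractive, the lower bounds in Theorem 4(2) hold.

*Proof.* For $L\ge1/c_0$ put
$$Z_L=\{k:|k|>L\omega(k)\},\qquad\mu_L=\int_{Z_L}\frac{|k|^2v_*^2}{\omega^{3}}\,dk .$$
By (F), $\omega\ge c_0$ on $Z_L$, and $\mu_L\to0$ as $L\to\infty$. We may suppose $\mathcal E_\alpha(P)<c_0/2$. Fix $\lambda$ with $\mathcal E_\alpha(P)<\lambda\le c_0/2$.

*Step 1: a state with few bosons in $Z_L$.* Choose a normalized $\Xi\in\mathcal Q$ with $q(\Xi)<\lambda$ and with total momentum in a small ball about $P$. We may assume that $\Xi$ is in the form domain of $d\Gamma(|k|^2/\omega)$, because the spectral projections of this operator commute with $T+H_f$ and with $\mathsf P$.

Put $\Xi_t=e^{-t(K-E)}\Xi$ and $\Psi_t=\Xi_t/\|\Xi_t\|$. The function $q(\Psi_t)=-\frac d{dt}\log\|\Xi_t\|$ is nonincreasing. Hence $q(\Psi_t)\le\lambda$, and $\|\Xi_{t-s}\|\le e^{\lambda s}\|\Xi_t\|$ for $0\le s\le t$.

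The pull-through formula states that, for a.e. $k$,
$$a(k)\Xi_t=e^{-t(K-E+\omega(k))}a(k)\Xi-\alpha\int_0^te^{-s(K-E+\omega(k))}v^x(k)\,\Xi_{t-s}\,ds .$$
To verify it, take $g\in L^2$ supported where $\omega$ and $1/\omega$ are bounded. Differentiate $e^{-s(K-E)}a(e^{-s\omega}g)\Xi_{t-s}$ weakly in $s$, using $[a(g),K]=a(\omega g)+\alpha\langle g,v^x\rangle$.

On $Z_L$ we have $\omega-\lambda\ge\omega/2\ge c_0/2$. So for a.e. $k\in Z_L$,
$$\|a(k)\Psi_t\|\le e^{-c_0t/2}\|a(k)\Xi\|+2\alpha\,v_*(k)/\omega(k).$$
Thus for large $t$ the state $\Psi=\Psi_t$ satisfies
$$\Bigl(\int_{Z_L}\frac{|k|^2}\omega\|a(k)\Psi\|^2dk\Bigr)^{1/2}\le1+2\alpha\sqrt{\mu_L}.$$

*Step 2: the other modes.* Outside $Z_L$ we have $|k|^2/\omega\le L^2\omega$. There we write $a=b-\alpha v^x/\omega$ and use (3). Put $G_u(x)=\int(u\cdot k)^2|v^x|^2\omega^{-3}dk$. Together with Step 1, we obtain
$$\mathcal N_u(\Psi)^{1/2}\le\alpha\langle\Psi,G_u\Psi\rangle^{1/2}+|u|\bigl(L\sqrt{E+\lambda}+1+2\alpha\sqrt{\mu_L}\bigr).\tag{20}$$

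For $L=1/c_0$ this gives $\mathcal N_u(\Psi)\le C(1+\alpha^2)|u|^2$. Apply Lemma 9 with $u=P$. Shrink the momentum ball, and let $\lambda\downarrow\mathcal E_\alpha(P)$. This proves (19).

*Step 3: the sharp constant.* As $\operatorname{diam}x\to0$, dominated convergence gives $G_u(x)\to\frac12u\cdot Mu$, uniformly in $|u|=1$. For an attractive coupling it follows that, for every $\eta'>0$,
$$G_u(x)\le\tfrac12u\cdot Mu+|u|^2\bigl(\eta'+C_{\eta'}U(x)\bigr).$$
By (3), $\langle\Psi,U\Psi\rangle\le(E+\lambda)/\alpha^2$. Choose $\eta'$ small and $L$ large. By (5) and (20), there is $c_\eta>0$ such that
$$2m|u|^2+4\mathcal N_u(\Psi)\le\frac{2\alpha^2}{1-\eta}\,u\cdot Mu$$
whenever $\alpha$ is large and $\lambda\le c_\eta\alpha^2$. Apply Lemma 9 with $u=M^{-1}P$, and take the same limits as before. This gives $\mathcal E_\alpha(P)\ge(1-\eta)T_M(P)/\alpha^2$.

If $\omega\ge c_0|k|$, then $Z_L$ is empty and we can take $\Psi=\Xi$. The restriction $\lambda\le c_0/2$ is then unnecessary, and the argument applies whenever $\mathcal E_\alpha(P)<c_\eta\alpha^2$. ∎

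Since $\mathcal E_\alpha$ is continuous with infimum $0$, (19) shows that $\mathcal E_\alpha(0)=0$. It also shows that $K-E$ has trivial kernel.

### 5.2 External potentials

**Lemma 11.** Let $Y\ge0$ be a function on $\mathbb R^d$ with $Y\le a(-\Delta+\sigma)$, where $a,\sigma\ge0$. Then, for all $\alpha\ge0$ and all $j$,
$$Y(x_j)\le Ca\bigl((1+\alpha^2)(K-E)+\sigma\bigr),$$
with $C$ independent of $Y$, $a$ and $\sigma$.

*Proof.* Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the part with $|\mathsf P|^2\le1+\alpha^2$. This splitting is orthogonal for both the norm and $q$. Since $Y\ge0$, it suffices to treat the two parts separately.

For $\Psi_1$, use $Y(x_j)\le a(\mathsf P^2+\sigma)$. By (19), $\|\mathsf P\Psi_1\|^2\le C(1+\alpha^2)q(\Psi_1)$.

For $\Psi_2$, use $Y(x_j)\le a(2m_jK+\sigma)$. By (19), $\|\Psi_2\|^2\le Cq(\Psi_2)$. Hence
$$\langle\Psi_2,K\Psi_2\rangle=q(\Psi_2)+E\|\Psi_2\|^2\le C(1+\alpha^2)q(\Psi_2).\qquad∎$$

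**Proposition 12.** Let the coupling be attractive. Let either $\sigma=1$, or $\sigma=0$ with $d\ge3$ and $V_j\in L^{d/2}$. For every $g\ge0$, every $\varepsilon\in(0,1)$ and all large $\alpha$,
$$\alpha^2(K-E)+gV\ge\inf\operatorname{spec}\bigl((1-\varepsilon)T_M(p)+gW\bigr)-\varepsilon\sigma .$$

*Proof.* Absorb $g$ into $V$, and put $A=\alpha^2(K-E)$ with $\alpha\ge1$. For either value of $\sigma$, every bounded function of compact support is at most a constant times $-\Delta+\sigma$.

Fix a small $\eta>0$, take $\tilde V_j$ as in (1), and put $\tilde W=\sum_j\tilde V_j$. By Lemma 11,
$$\sum_j|V_j-\tilde V_j|(x_j)\le C_1\eta\,(A+\sigma).\tag{21}$$
The constants $C_1,C_2,C_3$ in this proof do not depend on $\eta$.

*Step 1: move all potentials to $x_1$.* Choose a real $\vartheta\in C_c^\infty(\mathbb R^d)$ such that $\zeta=\sin\vartheta$ equals $1$ on the supports of all $\tilde V_j$. By attractivity, for every $\eta'>0$,
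$$|\tilde V_j(x_j)-\tilde V_j(x_1)|\le\bigl(\eta'+C_{\eta'}U(x)\bigr)\bigl(\zeta(x_j)^2+\zeta(x_1)^2\bigr).$$
Write $\zeta_j=\zeta(x_j)$. Lemma 11 gives $\zeta_j^2+|\nabla\vartheta(x_j)|^2\le C(A+\sigma)$. So by (3) and (6),
$$\alpha^2\langle\zeta_j\Psi,U\zeta_j\Psi\rangle\le q(\zeta_j\Psi)+E\|\zeta_j\Psi\|^2\le C(1+E)\langle\Psi,(A+\sigma)\Psi\rangle .$$
Take $\eta'$ small and then $\alpha$ large. By (5),
$$\sum_j|\tilde V_j(x_j)-\tilde V_j(x_1)|\le\eta\,(A+\sigma).$$

Combine this with (21) and Proposition 10. For any fixed $\Lambda>0$ and all large $\alpha$,
$$A+V\ge\min\{\tau(\mathsf P),\Lambda\}+\tilde W(x_1)-C_2\eta\sigma,\qquad\tau=(1-C_2\eta)T_M.\tag{22}$$

*Step 2: remove the truncation at $\Lambda$.* It suffices to work on $L^2(\mathbb R^d)$. Choose $\beta>0$ with $\beta|\tilde W|\le\eta(-\Delta+\sigma)$, and take $\Lambda>(1+\beta^{-1})\|\tilde W\|_\infty$. Split a normalized $\psi$ as $\psi_1+\psi_2$, where $\psi_1=1_{\{\tau(p)\le\Lambda\}}\psi$. By Cauchy–Schwarz,
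$$\langle\psi,\tilde W\psi\rangle\ge\langle\psi_1,(\tilde W-\beta|\tilde W|)\psi_1\rangle-\Lambda\|\psi_2\|^2 .$$
We have $\inf\operatorname{spec}(\tau(p)+\tilde W-\beta|\tilde W|)\le0$ and $\|\psi_1\|\le1$. Therefore
$$\begin{aligned}\min\{\tau(p),\Lambda\}+\tilde W&\ge\inf\operatorname{spec}\bigl(\tau(p)+\tilde W-\beta|\tilde W|\bigr)\\&\ge\inf\operatorname{spec}\bigl((1-C_3\eta)T_M(p)+W\bigr)-C_3\eta\sigma .\end{aligned}$$
Insert this in (22), and choose $\eta$ small. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** We first find $f$ and $R$ as in Proposition 8 with
$$\sum_j\sup_{|y|\le R}u_j(y)<0.\tag{23}$$
In case (a), choose $f$ with $\int f^2W<0$. Since the $u_j$ are continuous, (23) holds for small $R$, and Lemma 7 allows any $R>0$. In case (b), take $R$ from Lemma 7, and choose $f$ positive on a sufficiently large ball.

Now (16) gives $-\mathcal B_\alpha(\delta)\le C\alpha^{-2}-c\delta$ for large $\alpha$ and $\delta\le1$. If $\delta\le1$ and $\alpha^2\delta$ is large, then $\alpha$ is large and $\mathcal B_\alpha(\delta)>0$. Lemma 5 gives a ground state. ∎

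**Proof of Theorem 4.** Under (F), $M_L\to M$. So in Lemma 7 we can make $R$ arbitrarily small and $\tau$ arbitrarily close to $T_M$. Part 2 follows from (17) and Proposition 10.

For part 1, (16) gives
$$\limsup_{\alpha\to\infty}\bigl(-\alpha^2\mathcal B_\alpha(g/\alpha^2)\bigr)\le\langle f,(T_M(p)+gW)f\rangle$$
for every real normalized $f\in C_c^\infty$. The infimum of the right side is $\inf\operatorname{spec}(T_M(p)+gW)$.

The reverse inequality follows from Proposition 12 with $\sigma=1$, on letting $\varepsilon\to0$. Here we use that $\inf\operatorname{spec}((1-\varepsilon)T_M(p)+gW)$ is finite and concave for $\varepsilon<1$, hence continuous. ∎

**Proof of Theorem 3.** We have $\mathcal B_\alpha(\delta)=0$ exactly when $K-E+\delta V\ge0$. These $\delta$ form an interval containing $0$.

*Part 1.* Sobolev's inequality and Lemma 11 give $|V|\le C(1+\alpha^2)(K-E)$. Hence $\delta_c(\alpha)\ge c/(1+\alpha^2)$. If $\delta<\delta'<\delta_c(\alpha)$, then
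$$K-E+\delta V\ge(1-\delta/\delta')(K-E).$$
The spectrum of the left side starts at $0$, and the right side is nonnegative with trivial kernel. So there is no ground state.

*Part 2.* The proof of Theorem 1 gives $\delta_c(\alpha)\le C/\alpha^2$ for large $\alpha$. For $\delta_c(\alpha)<\delta\le1$ we have $\mathcal B_\alpha(\delta)>0$, and Lemma 5 applies.

*Part 3.* Sobolev's inequality gives $g_*>0$, and the hypothesis on $W$ gives $g_*<\infty$. If $g>g_*$, Theorem 4(1) gives $\mathcal B_\alpha(g/\alpha^2)>0$ for large $\alpha$. If $0<g<g_*$, apply Proposition 12 with $\sigma=0$ and $\varepsilon<1-g/g_*$. It gives $\mathcal B_\alpha(g/\alpha^2)=0$ for large $\alpha$. Thus $\alpha^2\delta_c(\alpha)\to g_*$.

The final assertion follows from parts 1–3 for large $\alpha$. For bounded $\alpha$ and small $\delta$, only the first alternative can occur, and part 1 covers it. ∎

**Proof of Theorem 2.** Suppose the theorem fails. Then there is a sequence of coupling vectors, with $\min_j\alpha_j\to\infty$, for which no ground state exists. Pass to a subsequence and relabel the particles so that $\alpha:=\alpha_1=\max_j\alpha_j$ and $c_j:=\alpha_j/\alpha\to c_j^\infty\in[0,1]$. We use Sections 2–4 with the form factors $c_jv_j$, and check that the estimates are uniform along the sequence.

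Put $G=\alpha\min_j\alpha_j\le\alpha^2$ and $\rho(x)=\min(1,\operatorname{diam}x)^2$. The terms with $i=1$ in (2) give
$$\alpha^2U\ge c\,G\rho .$$
Since $|k|v_*/\sqrt\omega\in L^2$, we have $U(x)+\|(v^x-v^0)/\sqrt\omega\|^2\le C|x|^2$. So (4), with $y=0$ and $\ell=\alpha^{-1/2}$, gives $E\le C\alpha=o(G)$. In particular, (8) holds with $\delta=1$ far along the sequence.

Fix $f$ and $R$ satisfying (23). Take $h,\chi,w,i_0$ and $\Phi$ from the attractive case of Lemma 7, constructed for the fixed function $v=\sum_jc_j^\infty v_j$. This function is nonzero, because $|v|\ge|v_1|$. Define $S$ with $\rho$ in place of $\tilde U$.

As $c_j\le1$, the proof of (10) gives $|DS|\le C_0(1+S)$ and $GS\le C_0(K+1)$ with a uniform $C_0$. Estimate (15) becomes
$$|\Phi_x(x_1+z)-\Phi(z)|\le C\operatorname{diam}x+C\max_j|c_j-c_j^\infty| .$$
Small $S$ now forces small $\operatorname{diam}x$ directly. Hence the conclusions of Lemma 7 hold far along the sequence, with fixed $\varepsilon$, $R$, $C$ and $\tau$.

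By (18) and Lemma 6, the binding energy $\mathcal B$ satisfies
$$-\mathcal B\le\sum_j\sup_{|y|\le R}u_j(y)+C\alpha^{-2}+Ce^{-c\sqrt G}.$$
The right side is eventually negative. Lemma 5 then gives a ground state, which is a contradiction. ∎
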